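\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Monodromy of abelian varieties and the Fontaine--Mazur conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field and $G_\ell$ its $\ell$-adic algebraic monodromy group. We prove that the Mumford--Tate conjecture for $A$ is equivalent to an existence statement: every irreducible representation of $G_\ell^\circ$ is isomorphic, as a Galois representation, to the realization of some abelian motive. That motive need not be constructed from $A$, and one representation for each simple factor of $G_\ell^\circ$ is enough. We deduce that the Hodge conjecture and the existence half of the Fontaine--Mazur conjecture for adjoint groups together imply the Mumford--Tate and Tate conjectures for all abelian varieties over finitely generated fields of characteristic zero. The projective weight one case of the Fontaine--Mazur conjecture alone implies the Mumford--Tate conjecture whenever no geometrically simple factor of $A$ has dimension divisible by $16$.
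\end{abstract}

\maketitle

\head{\S1. Introduction}

Let $K\subset\Qb\subset\C$ be a number field and $G_K=\mathrm{Gal}(\Qb/K)$. Fix a prime $\ell$ and put $k=\overline{\Q}_\ell$. For an abelian variety $A$ over $K$, write $V(A)=T_\ell(A)\otimes k=H_1(A(\C),\Q)\otimes k$. Let $G(A)$ be the identity component of the Zariski closure of the image of $G_K$ in $\GL(V(A))$, and let $\MT(A)$ be the Mumford--Tate group. Deligne \cite[I]{DMOS} proved that $G(A)\subset\MT(A)_k$.

\st{Conjecture 1.1 (Mumford--Tate).} $G(A)=\MT(A)_k$.

\medskip
This would give a single $\Q$-form for the connected monodromy groups at all primes, which is Conjecture 1.2 of Hui \cite{Hui} for abelian varieties. For a general compatible system, Serre \cite{Se81} showed that the formal character of the monodromy group does not depend on $\ell$. Hui \cite{Hui} showed the same for the derived group, and deduced that the Lie algebras agree up to equal-rank subalgebra equivalence. For abelian varieties there are two further general theorems.

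\st{Theorem 1.2} (Faltings \cite{Fa})\textbf{.} The group $G(A)$ is reductive, and its commutant in $\End(V(A))$ is $\End(A_{\Qb})\otimes k$.

\st{Theorem 1.3} (Pink \cite[Cor.~5.11]{Pi})\textbf{.} The simple factors of $G(A)$ are of type $A$, $B$, $C$ or $D$. Their non-zero highest weights in $V(A)$ are minuscule.

\medskip
Many cases of Conjecture 1.1 have been derived from these (Pink \cite{Pi}, Vasiu \cite{Va}), and the conjecture is stable under products (Commelin \cite{Co}). The two theorems do not distinguish $\mathrm{SL}_6$ acting on $\wedge^3k^6$ from $\mathrm{Sp}_{20}$, or a half-spin group of type $D_6$ from $\mathrm{Sp}_{32}$.

Conjecture 1.1 concerns morphisms: it says that the $\ell$-adic realization functor is full. The conjecture of Fontaine and Mazur \cite{FM} concerns objects. Its motivic form is usually stated together with the Tate conjecture, as in \cite{Pa} and \cite{PVZ}. We separate the two and keep only the existence assertion. Call a continuous homomorphism $q:G_K\to H(k)$, with $H$ adjoint, \emph{geometric} if $\mathrm{Ad}\circ q$ is unramified almost everywhere and de Rham above $\ell$. Under the Hodge conjecture, Grothendieck motives over $\Qb$ form a Tannakian category. Let $\bM^{\mathrm{all}}$ be its group, extended to $k$.

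\st{Conjecture 1.4 (Fontaine--Mazur, existence).} Let $H$ be a simple adjoint group over $k$, and let $q:G_K\to H(k)$ be geometric with Zariski dense image. Then, on an open subgroup, $q$ is the $\ell$-adic realization of a homomorphism $\bM^{\mathrm{all}}\to H$.

\st{Conjecture 1.5 (Fontaine--Mazur, weight one).} Let $q:G_K\to\PGL_n(k)$ be geometric and irreducible on every open subgroup. Suppose that all Hodge--Tate weights of $\mathrm{Ad}\circ q$ lie in $\{-1,0,1\}$. Then, on an open subgroup, $q$ is the projectivization of a subrepresentation of $V(B)$ for some abelian variety $B$ over $\Qb$.

\medskip
This paper falls short of an unconditional proof of Conjecture 1.1, and it does not establish any new case of it. What it proves is that for abelian varieties the existence of motives already forces fullness. The results are the following; the first two are unconditional.

\begin{enumerate}
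\item (Theorem 3.8) Conjecture 1.1 holds for $A$ if and only if every irreducible representation of $G(A)$ is isomorphic, on an open subgroup of $G_K$, to the realization of an abelian motive with coefficients in $k$. It suffices to check one explicit representation for each simple factor.

\item (Corollary 3.9) The $\ell$-adic realization of abelian motives over $\Qb$, with coefficients in $k$, is full if and only if its essential image is closed under subobjects.

\item (Theorems 3.10 and 4.1) The Hodge conjecture and Conjecture 1.4, for one $\ell$, imply the $\ell$-adic Mumford--Tate and Tate conjectures for all abelian varieties over fields finitely generated over $\Q$.

\item (Theorems 3.11 and 4.1) Conjecture 1.5 alone implies the Mumford--Tate conjecture for every such abelian variety that has no geometrically simple factor of dimension divisible by $16$.
\end{enumerate}

\st{Remark 1.6.} Statement (2) is not formal. For the diagonal embedding $H\subset H\times H$ of a simple group, every representation of the subgroup extends, and yet restriction is not full.

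\st{Remark 1.7.} The closest earlier work goes in the opposite direction. Noot \cite{No} lifts Galois representations that are already known to be motivic. Patrikis, Voloch and Zarhin \cite{PVZ} obtain abelian varieties from Galois representations, assuming the Tate conjecture among others. The construction in Proposition 3.5 is Deligne's \cite[2.3.10]{De79}. The idea of applying Theorem 1.2 after such a construction, as in Proposition 3.6, is due to Vasiu \cite{Va} and Commelin \cite{Co}. Proposition 2.2 is in the spirit of Dynkin's classification of irreducible subgroups \cite{Dy}, but we prove it directly.

\medskip
Here is an outline of the proofs. Let $H$ be a simple quotient of $G(A)$, and consider its representation of highest weight $(p-1)\rho$ for a large prime $p$. The dimension is a power of $p$, and this prevents any larger group of bounded size from acting. So an abelian motive realizing this representation has adjoint Mumford--Tate group exactly $H$ on it. Using these motives, we build an abelian variety whose Galois representation contains a given constituent of $V(A)$, and whose Mumford--Tate group acts on that constituent through a known group. Theorem 1.2 then transfers this knowledge to $A$.

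Section 2 contains the representation theory. Section 3 proves the results over number fields, and Section 4 passes to finitely generated fields.

\head{\S2. Representations that determine the group}

All groups in this section are connected and defined over $k$.

\st{(2.1)} Let $H$ be a simple adjoint group with $N$ positive roots, and let $\rho$ be half their sum. For an odd prime $p$, the weight $(p-1)\rho$ lies in the root lattice. Denote the corresponding irreducible representation of $H$ by $U_p(H)$. It is faithful, and Weyl's formula gives $\dim U_p(H)=p^N$.

\st{Proposition 2.2.} For every $c$ there is a $p_0(c)$ with the following property. Let $p>p_0(c)$, and let $H'$ be a semisimple group with
\[
H\subset H'\subset\GL(U_p(H)),
\]
all of whose simple factors have dimension at most $c$. Then $H'=H$.

\st{Proof.} Let $\mathfrak h_1,\dots,\mathfrak h_s$ be the simple factors of $\mathrm{Lie}\,H'$. Then $U_p(H)=U_1\otimes\cdots\otimes U_s$, where $U_j$ is a non-trivial irreducible representation of $\mathfrak h_j$. Hence $\dim U_j=p^{a_j}$ with $a_j\geq1$ and $\sum a_j=N$.

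Fix $j$. Let $\lambda_j$ be the highest weight of $U_j$, let $N_j$ be the number of positive roots of $\mathfrak h_j$, and let $\rho_j$ be half their sum. For a positive root $\alpha$ of $\mathfrak h_j$, write
\[
\langle\lambda_j+\rho_j,\alpha^\vee\rangle=u_\alpha p^{e_\alpha},\qquad p\nmid u_\alpha .
\]
By Weyl's formula, the product of these integers is $c_jp^{a_j}$, where $c_j=\prod_\alpha\langle\rho_j,\alpha^\vee\rangle$. The integer $c_j$ is bounded in terms of $c$, and we take $p>2c_j$. Then $\sum e_\alpha=a_j$ and $\prod u_\alpha=c_j$. In particular every $u_\alpha$ is less than $p/2$.

Suppose that $\gamma^\vee=\alpha^\vee+\beta^\vee$ is a relation between positive coroots. Then
\[
u_\gamma p^{e_\gamma}=u_\alpha p^{e_\alpha}+u_\beta p^{e_\beta}.
\]
If $e_\alpha\neq e_\beta$, this gives $u_\gamma>p$, which is impossible. So $e_\alpha=e_\beta$, and $e_\gamma$ has the same value because $u_\alpha+u_\beta<p$. The Dynkin diagram is connected, and every positive coroot is reached by adding simple coroots one at a time. Therefore all the $e_\alpha$ are equal, and $a_j\geq N_j$.

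Since $\mathfrak h=\mathrm{Lie}\,H$ acts irreducibly on $U_p(H)$, it embeds in each $\mathfrak h_j$. So $N_j\geq N$. As $\sum a_j=N$, we get $s=1$ and $N_1=N$. A maximal unipotent subgroup $U$ of $H$ is thus maximal unipotent in the simple group $H'$, and so $U$ fixes only a line in $\mathfrak h_1$. Each irreducible $H$-summand of $\mathfrak h_1$ contains a non-zero $U$-fixed vector. Hence $\mathfrak h_1=\mathfrak h$.\qed

\st{(2.3)} The minuscule representations of the classical Lie algebras are these:
\begin{center}
\begin{tabular}{|c|l|}\hline
$A_{n-1}$ & $\wedge^jk^n$ for $0<j<n$\\ \hline
$B_n$ & the spin representation, of dimension $2^n$\\ \hline
$C_n$ & the standard representation\\ \hline
$D_n$ & the standard one, and the half-spin ones, of dimension $2^{n-1}$\\ \hline
\end{tabular}
\end{center}
We call the spin representation of $B_n$ for $n\geq4$, and the half-spin representations of $D_n$ for $n\geq5$, the \emph{large spin representations}.

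\st{Lemma 2.4.} Let $H\subset\PGL(W)$ be a simple classical group embedded by a minuscule representation. Assume that $H$ is not of type $A$ and that $W$ is not large spin. Then there is a chain
\[
H=H_s\subset\cdots\subset H_0=\PGL(W)
\]
in which each $H_{i+1}$ is the identity component of the fixed group of an automorphism of $H_i$.

\st{Proof.} Apart from the spin representation of $B_3$, the group $H$ is $\mathrm{PSp}(W)$ or $\mathrm{PSO}(W)$. This includes the spin representation of $B_2$ and the half-spin representations of $D_4$. In these cases, use the involution of $\PGL(W)$ defined by the bilinear form. For $B_3$ we have $H\subset\mathrm{PSO}_8\subset\PGL_8$. Triality carries $H$ to the usual $\mathrm{SO}_7\subset\mathrm{PSO}_8$, which is the connected centralizer of a reflection.\qed

\head{\S3. Motives and monodromy}

\st{(3.1)} We treat two categories $\mathcal M$ of motives over $\Qb$ at the same time:
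\begin{enumerate}
\item[(ab)] the category generated by abelian varieties, with absolute Hodge classes as morphisms \cite[II.6]{DMOS};
\item[(all)] the category of all Grothendieck motives, assuming the Hodge conjecture.
\end{enumerate}
Nothing conjectural is used in case (ab). Write $N_B$ for the Betti realization of $N\in\mathcal M$. Let $\mu$ be the operator on $N_B\otimes\C$ that acts on the $(a,b)$-part by $-a$. We give the cyclotomic character Hodge--Tate weight $1$. The following facts hold in both cases.
\begin{enumerate}
\item[(M1)] Base change from $\Qb$ to $\C$ is fully faithful. So is the Betti realization from motives over $\C$ to polarizable Hodge structures.
\item[(M2)] The $\ell$-adic realizations are de Rham above $\ell$, and the comparison isomorphisms with the de Rham realizations are functorial in $N$.
\end{enumerate}
In case (ab) these are theorems of Deligne \cite[I, 2.9 and 2.11]{DMOS} and of Blasius and Wintenberger \cite{Bl}. In case (all) they hold because all the classes involved are algebraic.

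\st{(3.2)} By (M1), the Tannakian group of $\mathcal M$, extended to $k$, is $\bM=\varprojlim\MT(N)_k$. It is connected and pro-reductive. A \emph{motive with coefficients in $k$} is a representation of $\bM$. A small enough open subgroup of $G_\Q$ acts on $N_B\otimes k$ through $\MT(N)(k)$. Let $G(N)$ be the connected Zariski closure of its image, and put
\[
\bG=\varprojlim G(N)\subset\bM .
\]
Two homomorphisms from $\bG$ to an algebraic group are equal exactly when the induced Galois representations agree on an open subgroup. We need two more facts.
\begin{enumerate}
\item[(M3)] For abelian varieties $B$ and $B'$ over $\Qb$, every $\bG$-equivariant map $V(B)\to V(B')$ is $\bM$-equivariant. Every $\bM$-irreducible summand of $V(B)$ is $\bG$-irreducible.
\item[(M4)] Every character of $\bG$ extends to $\bM$.
\end{enumerate}
The first is Theorem 1.2 for $B\times B'$. For the second, a character of $\bG$ gives a Hodge--Tate Galois character. Such a character is locally algebraic and comes from a Serre group \cite[Ch.~III]{Se68}. By the theory of complex multiplication it is, on an open subgroup, the realization of a rank one summand of a CM motive \cite[IV]{DMOS}.

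For an embedding $\tau:\Qb\to k$, the $\tau$-labelled Hodge--Tate weights of all representations of $G(N)$ are given by a single cocharacter $\mu_\tau$, defined up to conjugacy. By the \emph{weights} of a representation of $\bG$ we mean all its $\tau$-labelled weights, for all $\tau$. A projective representation $r:\bG\to\PGL(V)$ is \emph{short} if the weights of $\End(V)$ lie in $\{-1,0,1\}$. A projective representation of $\bM$ is short if its restriction to $\bG$ is.

\st{Lemma 3.3.} Let a number field $F$ act on $N\in\mathcal M$. Let $\sigma:F\to k$ be an embedding and $N_\sigma\subset N_B\otimes k$ the corresponding eigenspace. Then the set of weights of $N_\sigma$ is the set of eigenvalues of $\mu$ on the whole of $N_B\otimes\C$.

\st{Proof.} The de Rham realization of $N$ is a filtered $\Qb$-vector space. It is the sum of its eigenspaces for the embeddings $\iota:F\to\Qb$. By (M2), the $\tau$-labelled weights of $N_\sigma$ are given by the filtration on the eigenspace with $\tau\iota=\sigma$. They are therefore the eigenvalues of $\mu$ on the $\iota$-eigenspace of $N_B\otimes\C$. Every $\iota$ occurs for some $\tau$.\qed

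\st{Lemma 3.4.}
\begin{enumerate}
\item A character of $\bM$ that is trivial on $\bG$ is trivial.
\item Let $U$ be an irreducible representation of $\bM$ with $\dim U\geq2$ and weights in $\{0,1\}$. Then $U$ is a summand of $V(B)$ for some abelian variety $B$ over $\Qb$.
\end{enumerate}

\st{Proof.} An irreducible representation $U$ of $\bM$ occurs in $N_B\otimes k$ for a simple motive $N$. If $F$ is the center of $\End(N)$, then some $N_\sigma$ is a multiple of $U$. So Lemma 3.3 determines the eigenvalues of $\mu$ on $N_B\otimes\C$.

In (1), the Hodge structure $N_B$ has type $(0,0)$, so $\MT(N)$ is trivial.

In (2), $N_B$ is pure and is not of Tate type, since $\dim U\geq2$. By Hodge symmetry it has type $\{(-1,0),(0,-1)\}$. Thus $N_B\cong H_1(B,\Q)$ for a complex abelian variety $B$, and $N_\C\cong h_1(B)$ by (M1). It follows that the conjugates of $B$ under $\mathrm{Aut}(\C/\Qb)$ are all isogenous to $B$, so they fall into countably many isomorphism classes. A transcendental point of a moduli space has uncountably many conjugates, so $B$ is defined over $\Qb$. The isomorphism $N\cong h_1(B)$ descends by (M1).\qed

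\st{Proposition 3.5.} Let $r:\bM\to\PGL(V)$ be irreducible and short. Then $r$ is the projectivization of a summand of $V(B)$ for some abelian variety $B$ over $\Qb$.

\st{Proof.} The image of $r$ is an adjoint group. So $r$ factors through $M_k$, where $M=\MT(N)^\ad$ for some $N$. Let $h:\mathbb S\to M_\R$ be the Hodge homomorphism, and regard $\mu$ as an element of $\mathrm{Lie}\,M_\C$. Then $\bar\mu=-\mu$, and conjugation by $h(i)$ is a Cartan involution.

\smallskip\noindent\emph{Step 1: the eigenvalues of $\mu$.} The space $V$ is an irreducible representation of $\tilde M_k$, where $\tilde M$ is the simply connected cover of $M$. Let $Y$ be the irreducible $\Q$-representation of $\tilde M$ with $V\subset Y\otimes k$, and let $F$ be the center of $\End_{\tilde M}(Y)$. For one embedding $\sigma:F\to k$, the eigenspace $Y_\sigma$ is a multiple of $V$.

The action on the algebra $R=\End_F(Y)$ factors through $M$. So $R$ is a motive with an action of $F$, and $R_\sigma$ is a multiple of $\End(V)$. By Lemma 3.3, the eigenvalues of $\mu$ on $R\otimes\C$ lie in $\{-1,0,1\}$. Also $\mu$ has trace zero on each eigenspace $Y_\iota$, for $\iota:F\to\C$. Hence on $Y_\iota$ either $\mu=0$, or $\mu$ has exactly two eigenvalues $a_\iota$ and $a_\iota-1$, with $a_\iota\in\Q$.

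The group $\tilde M_\R$ is an inner form of a compact group. So the complex conjugate $Y_{\bar\iota}$ of $Y_\iota$ is isomorphic to its dual, and $a_{\bar\iota}=1-a_\iota$. Duality commutes with the action of $\mathrm{Aut}(\C)$ on representations, so $F$ is totally real or CM.

\smallskip\noindent\emph{Step 2: a complex abelian variety.} Choose a CM field $L\supset F$ and put $Y'=Y\otimes_FL$. For $\kappa:L\to\C$ with restriction $\iota$ to $F$, we have $Y'_\kappa=Y_\iota$. If $\mu\neq0$ on $Y_\iota$, put $b_\kappa=1-a_\iota$. For the other $\kappa$, choose $b_\kappa\in\{0,1\}$ with $b_\kappa+b_{\bar\kappa}=1$. This last relation then holds for every $\kappa$.

Let $b$ act on $Y'_\kappa$ by $b_\kappa$, and put $\mu'=\mu+b$. The operator $\mu'$ is semisimple with eigenvalues in $\{0,1\}$, and $\mu'+\bar\mu'=1$. It defines an $L$-linear Hodge structure $h'$ of type $\{(-1,0),(0,-1)\}$ on $Y'$.

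Let $P\subset\GL(Y')$ be the $\Q$-group generated by the image of $\tilde M$ and the torus $\{x\in L^\times:x\bar x=1\}$. The restriction of $h'$ to the unit circle has infinitesimal generator $2i\mu+i(2b-1)$, which lies in $\mathrm{Lie}\,P_\R$. Conjugation by $h'(i)$ is a Cartan involution of $P_\R$. By \cite[Lemme 2.8]{De72} there is a $P$-invariant real bilinear form $\psi$ such that $\psi(x,h'(i)y)$ is symmetric and positive definite. It is alternating because $h'(i)^2=-1$. Rational forms are dense among the $P$-invariant alternating forms, so we may take $\psi$ rational.

Thus $Y'=H_1(B,\Q)$ for a complex abelian variety $B$ with $L\subset\End(B)\otimes\Q$. By construction,
\begin{equation*}
\End_L(Y')\cong R\otimes_FL \tag{$*$}
\end{equation*}
as $L$-algebras with Hodge structure. By (M1), this is an isomorphism of motives over $\C$.

\smallskip\noindent\emph{Step 3: descent.} The right side of $(*)$ is defined over $\Qb$. So $(*)$ also holds for every conjugate $B^s$ with $s\in\mathrm{Aut}(\C/\Qb)$. By the Skolem--Noether theorem we can identify $H_1(B^s,\Q)$ with $Y'$, $L$-linearly, so that its Hodge operator differs from $\mu'$ by a scalar on each $Y'_\kappa$. These scalars lie in $\{-1,0,1\}$. Hence the $B^s$ fall into finitely many isogeny classes. As in Lemma 3.4, $B$ is defined over $\Qb$. By (M1), so are the action of $L$ and the isomorphism $(*)$.

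Finally, extend $\sigma$ to $\kappa:L\to k$. By $(*)$, the projective actions of $\bM$ on $V(B)_\kappa$ and on $Y_\sigma$ coincide. A copy of $V$ in $Y_\sigma$ is therefore a subrepresentation of $V(B)$ with projectivization $r$.\qed

\st{Proposition 3.6.} Let $r,r':\bM\to\PGL(V)$ agree on $\bG$. If $r$ is irreducible and short, then $r=r'$.

\st{Proof.} We may assume $\dim V\geq2$. By Proposition 3.5, $r$ lifts to a representation $\rho:\bM\to\GL(V)$ that is a summand of some $V(B)$. It is irreducible on $\bG$ by (M3). So $r'$ is also irreducible and short, and it has a lift $\rho'$.

On $\bG$ the two lifts differ by a character. By (M4) we can twist $\rho'$ by a character of $\bM$ so that they agree on $\bG$. Then $\rho'$ has weights in $\{0,1\}$, so it is a summand of some $V(B')$ by Lemma 3.4(2). The identity map of $V$ intertwines $\rho$ and $\rho'$ on $\bG$. By (M3) it intertwines them on $\bM$.\qed

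\medskip
Write $G(A)^\ad=H_1\times\cdots\times H_s$ with the $H_i$ simple, and let $q_i:\bG\to H_i$ be the projections.

\st{Proposition 3.7.} Conjecture 1.1 holds for $A$ if and only if each $q_i$ extends to a homomorphism $\bM\to H_i$.

\medskip
The extensions are not assumed to factor through $\MT(A)_k$.

\st{Proof.} Necessity is clear. Conversely, suppose that $q=(q_i)$ extends to $\tilde q:\bM\to G(A)^\ad$. Let $V$ be an irreducible summand of $V(A)$ and $r_V:\bM\to\PGL(V)$ its projectivization, which is short. By (M3), the center of $G(A)$ acts on $V$ by scalars. So $r_V|_\bG=s_V\circ q$ for some $s_V:G(A)^\ad\to\PGL(V)$. Proposition 3.6 gives
\[
r_V=s_V\circ\tilde q .
\]
Since $q$ is surjective, $\bM$ and $\bG$ have the same image in $\prod_V\PGL(V)$. That image is $\MT(A)_k^\ad$. Hence $G(A)$ contains the derived group of $\MT(A)_k$. By Lemma 3.4(1), it also maps onto the maximal torus quotient of $\MT(A)_k$. The two groups are therefore equal.\qed

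\st{Theorem 3.8.} Let $A$ be an abelian variety over a number field. Call a representation of $G(A)$ \emph{abelian-motivic} if, on an open subgroup of the Galois group, it is isomorphic to the realization of an abelian motive with coefficients in $k$. There are constants $p_i\geq2$, depending only on the root system of $H_i$, for which the following are equivalent.
\begin{enumerate}
\item[(a)] $G(A)=\MT(A)_k$.
\item[(b)] Every irreducible representation of $G(A)$ is abelian-motivic.
\item[(c)] For each $i$ there is a prime $p>p_i$ such that $U_p(H_i)$ is abelian-motivic.
\end{enumerate}

\st{Proof.} We work in case (ab). Clearly (a) implies (b), and (b) implies (c). Assume (c) and fix $H=H_i$. Let $m$ be the largest dimension of a minuscule representation of $\mathfrak h=\mathrm{Lie}\,H$, and take $p_i=p_0(m^2)$. By hypothesis, the representation $U_p(H)$ of $\bG$ extends to some $\rho:\bM\to\GL(U_p(H))$. Let $H'\supset H$ be the derived group of $\rho(\bM)$.

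We claim that every simple factor $\mathfrak h'$ of $\mathrm{Lie}\,H'$ has dimension at most $m^2$. It is a simple factor of $\mathrm{Lie}\,\MT(B)_k$ for some abelian variety $B$. So some irreducible summand of $V(B)$ has the form $W\otimes W'$, where $W$ is a non-trivial irreducible representation of $\mathfrak h'$ and the other factors act on $W'$. The image of $\mathrm{Lie}\,G(B)$ in $\mathfrak h'$ is the image of $\mathfrak h$. By (M3), $G(B)$ is irreducible on $W\otimes W'$. Hence $\mathfrak h$ is a simple factor of $\mathrm{Lie}\,G(B)$, and its irreducible constituents in $W\otimes W'$ have the form $W\otimes W''$. They are minuscule by Theorem 1.3. So $\dim W\leq m$, which proves the claim.

Proposition 2.2 now gives $H'=H$. The image of $\bM$ in $\PGL(U_p(H))$ is thus $H$, and we have extended $q_i$ to $\bM$. Proposition 3.7 gives (a).\qed

\st{Corollary 3.9.} Consider the realization functor from abelian motives over $\Qb$ with coefficients in $k$ to representations of open subgroups of $G_\Q$, taken up to restriction to smaller open subgroups. This functor is full if and only if its essential image is closed under subobjects.

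\st{Proof.} Both $G(A)$ and $\MT(A)_k$ are reductive, so they are determined by their tensor invariants. Fullness is therefore condition (a) for all $A$. Every irreducible representation of $G(A)$ occurs in a tensor construction on $V(A)$. So closure under subobjects is condition (b) for all $A$.\qed

\st{Theorem 3.10.} The Hodge conjecture and Conjecture 1.4 imply Conjecture 1.1 for every abelian variety over a number field.

\st{Proof.} We work in case (all). After a finite extension of $K$, each $q_i$ gives a homomorphism $G_K\to H_i(k)$ with Zariski dense image. It is geometric, because $\mathrm{Lie}\,H_i$ is a subrepresentation of $\End(V(A))$. Conjecture 1.4 says that $q_i$ extends to $\bM$. Now apply Proposition 3.7.\qed

\st{Theorem 3.11.} Assume Conjecture 1.5. Let $A$ be an abelian variety over a number field such that no simple factor of $G(A)$ has a large spin representation in $V(A)$. Then Conjecture 1.1 holds for $A$. The hypothesis on $A$ is satisfied if no simple factor of $A_{\Qb}$ has dimension divisible by $16$.

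\st{Proof.} We work in case (ab). Fix $H=H_i$. Some irreducible summand $V$ of $V(A)$ has a tensor factor $W$ that is a non-trivial irreducible representation of $\mathrm{Lie}\,H$. It is minuscule by Theorem 1.3. The projective representation $\bG\to H\subset\PGL(W)$ is short, because $\End(W)\subset\End(V)$.

Suppose first that $H=\PGL_n$. Up to duality, $W=\wedge^jk^n$ with $j\leq n/2$. Let $m_1\geq\cdots\geq m_n$ be the eigenvalues of $\mu_\tau$ on $k^n$. Since $W$ is short,
\[
m_1-m_n\leq\sum_{t=1}^j(m_t-m_{n+1-t})\leq1 .
\]
So $q_i:\bG\to\PGL_n$ is itself short. By Conjecture 1.5 it is the projectivization of a $\bG$-subrepresentation of some $V(B)$. That subspace is $\bM$-stable by (M3). Hence $q_i$ extends to $\bM$.

Suppose next that $H$ is not of type $A$. In the same way, Conjecture 1.5 extends $\bG\to\PGL(W)$ to an irreducible short $r:\bM\to\PGL(W)$. Let $J$ be a group in the chain of Lemma 2.4 that contains $r(\bM)$, and let $\theta$ be the automorphism of $J$ defining the next group. Then $r$ and $\theta\circ r$ agree on $\bG$, so they are equal by Proposition 3.6. Since $\bM$ is connected, $r(\bM)$ lies in the next group. By induction $r(\bM)=H$, and again $q_i$ extends. Proposition 3.7 gives the first assertion.

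For the second, suppose that $W$ is large spin and that $V\subset V(A_0)$ for a simple factor $A_0$ of $A_{\Qb}$. Let $Z$ be the center of $D=\End(A_0)\otimes\Q$, and put $e=[Z:\Q]$ and $d^2=[D:Z]$. By Theorem 1.2,
\[
2\dim A_0=ed\dim V .
\]
Write $V=W\otimes W'$. Here $\dim W$ is a power of $2$ and is at least $16$. If $16\nmid\dim A_0$, then $\dim W=16$, and $e$, $d$ and $\dim W'$ are all odd. By Albert's classification $D$ is then a totally real field, so $V$ is symplectic for the derived group of $G(A)$. It follows that $W$ and $W'$ are self-dual. Since $\dim W'$ is odd, $W'$ is orthogonal and $W$ is symplectic. But the spin representation of $B_4$ is orthogonal, and the half-spin representations of $D_5$ are not self-dual. So $16$ divides $\dim A_0$.\qed

\st{Remark 3.12.} The instances of Conjecture 1.5 used in this proof are also necessary. If Conjecture 1.1 holds for $A$, then every irreducible short projective representation of $G(A)$ extends to $\bM$. By Proposition 3.5, it comes from an abelian variety.

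\head{\S4. Finitely generated fields}

Let $K\subset\C$ be finitely generated over $\Q$, and let $A$ be an abelian variety over $K$. The groups $G(A)\subset\MT(A)_k$ are defined as before. Spread $A$ out to an abelian scheme over a smooth geometrically connected variety $X$ over a number field. We identify the homology groups of its complex fibers along paths. By Serre \cite{Se81}, there is a closed point $x\in X$ with $G(A_x)=G(A)$. Theorem 1.2 also holds over $K$, so $A_x$ and $A$ have the same geometric endomorphism algebra. Their geometrically simple factors therefore have the same dimensions.

\st{Theorem 4.1.} Let $A$ be an abelian variety over a field $K\subset\C$ that is finitely generated over $\Q$.
\begin{enumerate}
\item The Hodge conjecture and Conjecture 1.4 imply that $G(A)=\MT(A)_k$, and that all $\ell$-adic Tate classes on all powers of $A$ are algebraic.
\item Conjecture 1.5 implies that $G(A)=\MT(A)_k$, provided that no simple factor of $A_{\overline K}$ has dimension divisible by $16$.
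\end{enumerate}

\st{Proof.} By Theorem 3.10 or Theorem 3.11, we have $\MT(A_x)_k=G(A_x)=G(A)$. This group contains the connected geometric monodromy group of the family. So every Hodge tensor of $A_x$ is fixed by a subgroup of finite index in $\pi_1(X(\C))$. By the theorem of the fixed part \cite[4.1]{De71}, it is a Hodge tensor on every fiber. Hence
\[
\MT(A)_k\subset\MT(A_x)_k=G(A)\subset\MT(A)_k .
\]
In particular, the Tate classes on the powers of $A$ are linear combinations of Hodge classes. In (1), these are algebraic by the Hodge conjecture.\qed

\end{document}
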